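\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ii}{{\bf i}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\jac}{\operatorname{j}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\G}{\Gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{On Cusp Widths and the Levels of Mathieu Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheng and Duncan that $\eta^3$ spans
the weight $3/2$ cusp forms for $\G_0(n)$ with its multiplier precisely when
the Mathieu group $M_{23}$ has an element of order $n$. Their analysis of the
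possible prime factorisations of $n$ is replaced by a single inequality. It
rests on the observation that no width is more frequent among the cusps of
$\G_0(n)$ than the width one.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The first sign of monstrous moonshine \cite{CN} was a coincidence between two
lists of primes. Ogg \cite{Ogg} determined the $p$ for which the normaliser
of $\G_0(p)$ has genus zero, and recognised them as the prime divisors of the
order of the monster. Genus zero means that there are no non-zero cusp forms
of weight $2$, so in Ogg's observation a sporadic group is detected by a
scarcity of cusp forms.

Cheng and Duncan \cite{CD2} found that the Mathieu groups can be detected in
the same way. Let $S(n)=S_{\epsilon^3,3/2}(n)$ be the space of cusp forms for
$\G_0(n)$ having the same weight and multiplier as $\eta^3$, where $\eta$ is
the Dedekind eta function. Their theorem states that $\eta^3$ spans $S(n)$ if
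and only if
\begin{gather}\label{eqn:list}
	n\in\{1,2,3,4,5,6,7,8,11,14,15,23\},
\end{gather}
and this is the set of element orders of $M_{23}$ (cf.\ \cite{ATLAS}). The
purpose of this article is to give a simpler proof of that theorem.

The spaces $S(n)$ owe their interest to Mathieu moonshine. This
correspondence, which was discovered by Eguchi--Ooguri--Tachikawa \cite{EOT}
and whose underlying module was shown to exist by Gannon \cite{Gan}, assigns
a mock modular form of weight $1/2$ to each element of $M_{24}$. For an
element of order $n$ in the subgroup $M_{23}$, the shadow of this form lies
in $S(n)$. The equality $\dim S(n)=1$ for the levels (\ref{eqn:list}) was
first proved in \cite{CD1}, where it served to identify these mock modular
forms with Rademacher sums.

Most of the work in \cite{CD2} goes into excluding all other levels. There
$S(n)$ is identified with a Riemann--Roch space on $X_0(n)$, which bounds
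$\dim S(n)$ below in terms of the index, the cusps and the elliptic points of
$\G_0(n)$. The bound is then estimated in three lemmas, devoted to prime
powers, to square-free levels and to the remaining levels, each with its own
subcases. The levels $10$, $12$, $13$, $17$, $19$, $20$, $21$, $30$ and $42$
escape these estimates and are computed individually, seven of them by
counting elliptic points. General dimension formulas, such as those of
Cohen--Oesterl\'e \cite{CO} and Zhu \cite{Zhu}, are built from arithmetic
functions of the same kind, so they leave a similar estimation to be done.

We keep the first step of \cite{CD2} and remove this case analysis. The idea
is to share the lower bound out among the cusps and look at the signs of the
shares. A cusp of width $w$ receives
\begin{gather*}
	\left\lceil\frac w8\right\rceil-\frac{w}{12}-\frac12,
\end{gather*}
which is negative only for $w=7$ and $w=8$. These two deficits are more than
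covered by the cusps of width $1$, because no width occurs more often than
$1$ does. We may therefore discard all the other cusps except the one of
width $n$, and we find that
\begin{gather}\label{eqn:intro:bound}
	\dim S(n)\geq\left\lceil\frac n8\right\rceil-\frac{n+2}{12}
\end{gather}
for every $n>8$, with strict inequality unless $7\mid n$. This excludes at
once every $n>16$ other than $23$ and $24$. For $n\leq16$ the theorem is a
restatement of the classical list of genus zero levels, and $24$ is excluded
along with its divisor $12$. The only level that requires a computation of
its own is $23$.

The starting inequality (\ref{eqn:sum}), the genus argument at small levels
and the choice of auxiliary cusp form at level $23$ all come from \cite{CD2}.
We prove each of these steps here, and assume no result of \cite{CD1,CD2}.
Our contribution is the passage from (\ref{eqn:sum}) to
(\ref{eqn:intro:bound}), in Lemmas \ref{lem:widths} and \ref{lem:bound}.

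We fix notation and state the classical facts that we need in
\S\ref{sec:pre}, leaving those about $\eta$ to the appendix. The proof
occupies \S\ref{sec:fms}, and \S\ref{sec:persp} records a further consequence
of (\ref{eqn:intro:bound}).

\section{Preliminaries}\label{sec:pre}

For $\tau$ in the upper half-plane $\HH$ we write $q^s=e^{2\pi\ii s\tau}$. In
view of (\ref{eqn:eps}), the action of $\SL_2(\ZZ)$ with weight $3/2$ and
multiplier $\epsilon^3$ takes the form
\begin{gather}\label{eqn:action}
	(g|\gamma)(\tau)=\frac{g(\gamma\tau)}{\eta(\gamma\tau)^3}\,\eta(\tau)^3.
\end{gather}
Let $\G_0(n)$ be the group of matrices in $\SL_2(\ZZ)$ whose lower left entry
is divisible by $n$. Then $S(n)$ consists of the holomorphic functions $g$ on
$\HH$ such that $g|\gamma=g$ for all $\gamma\in\G_0(n)$, and
$(g|\sigma)(\tau)\to0$ as $\Im(\tau)\to\infty$ for all $\sigma\in\SL_2(\ZZ)$.
In particular $\eta^3\in S(m)\subset S(n)$ whenever $m\mid n$.

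Let $X=X_0(n)$ be the compact Riemann surface
$\G_0(n)\backslash(\HH\cup\QQ\cup\{\infty\})$, and write $w_x$ for the width
of a cusp $x$. If $x$ is represented by $\sigma\infty$ with
$\sigma\in\SL_2(\ZZ)$, then $\sigma\tau\mapsto q^{1/w_x}$ is a local
coordinate at $x$. The natural map from $X$ to the sphere $X_0(1)$ has
ramification index $w_x$ at $x$, so its degree is $\sum_xw_x$. Away from the
cusps it can ramify only above the images of $\ii$ and $e^{2\pi\ii/3}$, with
indices at most $2$ and at most $3$, respectively (cf.\ \cite[Ch.~1]{Shi}).
We need two further standard facts.
\begin{enumerate}
\item[(A)] The cusps of $\G_0(n)$ fall into classes indexed by the positive
divisors $d$ of $n$. The class of $d$ consists of $\phi(h)$ cusps, each of
width $n/(dh)$, where $h=\gcd(d,n/d)$ and $\phi$ is Euler's function
(cf.\ \cite[\S2.4]{Iwa}). The class of $d=1$ consists of the cusp $x_0$
represented by $0$.
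\item[(B)] For $9\leq n\leq16$ the genus of $X_0(n)$ is positive if and only
if $n\in\{11,14,15\}$ (cf.\ \cite[Props.~1.40, 1.43]{Shi}, or the table in
\cite[\S6.8]{DK}).
\end{enumerate}
By (A), the cusp $x_0$ has width $n$, and the width of any other cusp is a
proper divisor of $n$.

Given a divisor $D$ on $X$, let $L(D)$ be the space of meromorphic functions
whose poles are bounded by $D$. Riemann's inequality states that
$\dim L(D)\geq\deg D+1-\genus(X)$.

\section{Cusp forms}\label{sec:fms}

Following \cite{CD2}, we first pass from cusp forms to functions. As $\eta$
has no zeros, any holomorphic function on $\HH$ can be written as $g=f\eta^3$
with $f$ holomorphic, and then $(g|\sigma)(\tau)=f(\sigma\tau)\eta(\tau)^3$
by (\ref{eqn:action}). Since $\eta^3=q^{1/8}(1+O(q))$, we have $g\in S(n)$
exactly when $f$ descends to a meromorphic function on $X$ whose pole at each
cusp $x$, if there is one, has order less than $w_x/8$. Thus
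\begin{gather}\label{eqn:D}
	S(n)=\eta^3L(D),\qquad
	D=\sum_x\left(\left\lceil\frac{w_x}{8}\right\rceil-1\right)x,
\end{gather}
where $x$ runs over the cusps. So $\dim S(n)=1$ if and only if $L(D)$
contains only the constants.

Let $c$ be the number of cusps and let $m=\sum_xw_x$. The map $X\to X_0(1)$
has degree $m$, and its fibres over the three possible branch points have $c$
points, at least $m/2$ points and at least $m/3$ points. The Riemann--Hurwitz
formula therefore gives
\begin{gather*}
	2-2\genus(X)\geq -m+c+\frac m2+\frac m3=\sum_x\left(1-\frac{w_x}{6}\right).
\end{gather*}
Combining this with Riemann's inequality we obtain
\begin{gather}\label{eqn:sum}
	12\dim S(n)\geq\sum_x\beta(w_x),\qquad
	\beta(w)=12\left\lceil\frac w8\right\rceil-w-6.
\end{gather}
The next lemma will control the negative terms of this sum. Let $c_w$ denote
the number of cusps of $\G_0(n)$ of width $w$.

\begin{lem}\label{lem:widths}
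For every $w$ we have $c_w\leq c_1=\sum_{h^2\mid n}\phi(h)$.
\end{lem}

\begin{proof}
Suppose that the cusps in the class of $d$ have width $w$. Then
$h=\gcd(d,n/d)$ satisfies $h^2\mid n$, and $h$ determines $d$ because
$d=n/(hw)$. So $c_w\leq\sum_{h^2\mid n}\phi(h)$ by (A). For $w=1$ every $h$
with $h^2\mid n$ does occur, namely for $d=n/h$, and so equality holds.
\end{proof}

\begin{lem}\label{lem:bound}
If $n>8$ then $12\dim S(n)\geq12\lceil n/8\rceil-n-2$, and the inequality is
strict unless $7\mid n$.
\end{lem}

\begin{proof}
We have $\beta(w)=6-w$ for $w\leq8$, and
$\beta(w)\geq4\lceil w/8\rceil-6>0$ for $w>8$. So the only negative values of
$\beta$ are $\beta(7)=-1$ and $\beta(8)=-2$, while $\beta(1)=5$. Retaining in
(\ref{eqn:sum}) only $x_0$ and the cusps of widths $1$, $7$ and $8$, we get
\begin{gather*}
	12\dim S(n)\geq\beta(n)+(c_1-c_7)+(4c_1-2c_8).
\end{gather*}
Now apply Lemma \ref{lem:widths}, recalling that every width divides $n$. The
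first bracket is non-negative, and it is positive if $7\nmid n$, since then
$c_7=0$. The second bracket is at least $4$: if $8\nmid n$ it equals $4c_1$,
and if $8\mid n$ it is at least $2c_1\geq2(\phi(1)+\phi(2))=4$. Finally,
$\beta(n)+4=12\lceil n/8\rceil-n-2$.
\end{proof}

We turn to the levels that this bound does not reach.

\begin{lem}\label{lem:small}
For $n\leq16$ we have $\dim S(n)=1$ if and only if $n\leq8$ or
$n\in\{11,14,15\}$.
\end{lem}

\begin{proof}
Every cusp other than $x_0$ has width at most $n/2\leq8$. So for $n\leq8$ we
have $D=0$ and $L(D)=\CC$, and for $9\leq n\leq16$ we have $D=x_0$. In the
latter case a non-constant element of $L(D)$ is a function with a single
simple pole, at $x_0$. Such a function exists if and only if $X$ has genus
zero, so the claim follows from (B).
\end{proof}

\begin{lem}\label{lem:23}
We have $\dim S(23)=1$.
\end{lem}

\begin{proof}
Here $D=2x_0$. The weight $2$ cusp form $\eta(\tau)^2\eta(23\tau)^2$ (cf.\
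\S\ref{sec:fun}) defines a holomorphic differential
$\omega=\eta(\tau)^2\eta(23\tau)^2\,{\rm d}\tau$ on $X$. By
(\ref{eqn:inv}), its pull-back under $\tau\mapsto-1/\tau$ is
\begin{gather*}
	-\frac1{23}\,\eta(\tau)^2\eta(\tau/23)^2\,{\rm d}\tau
	=-\frac{1}{2\pi\ii}\left(t+O(t^2)\right){\rm d}t,\qquad t=q^{1/23},
\end{gather*}
so $\omega$ has a simple zero at $x_0$. If $f\in L(D)$ were not constant, its
only pole would be at $x_0$, of order $2$ or $1$. Then $f\omega$ or
$f^2\omega$, respectively, would have a simple pole at $x_0$ and no other
pole. This contradicts the residue theorem.
\end{proof}

The theorem of Cheng and Duncan now follows.

\begin{thm}
The space $S_{\epsilon^3,3/2}(n)$ is one-dimensional precisely when $M_{23}$
has an element of order $n$, that is, precisely when
$n\in\{1,2,3,4,5,6,7,8,11,14,15,23\}$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:small} and \ref{lem:23} it suffices to show that if $n>16$
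and $\dim S(n)=1$ then $n=23$. Set $k=\lceil n/8\rceil$, so that $k\geq3$.
Lemma \ref{lem:bound} gives
\begin{gather*}
	12k-14\leq n\leq8k,
\end{gather*}
whence $k=3$ and $22\leq n\leq24$. As $7$ divides none of these numbers, the
left-hand inequality is strict, and $n\neq22$. Also $n\neq24$, because
$S(24)\supset S(12)$ and $\dim S(12)>1$ by Lemma \ref{lem:small}. Hence
$n=23$.
\end{proof}

\section{Perspectives}\label{sec:persp}

Lemma \ref{lem:bound} is not limited to detecting one-dimensional spaces. For
$n>8$ and $k=\lceil n/8\rceil$ it gives $12\dim S(n)\geq4k-2$, so the integer
$3\dim S(n)$ is at least $k$. Since $\dim S(n)=1$ for $n\leq8$, we conclude
that
\begin{gather}\label{eqn:24}
	\dim S(n)\geq\frac{n}{24}
\end{gather}
for every positive integer $n$. The levels with $\dim S(n)\leq r$ are thus
confined to the range $n\leq24r$. The constant arises as
$\frac1{24}=\frac18-\frac1{12}$: each unit of cusp width adds about $1/8$ to
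the degree of $D$ and about $1/12$ to the genus.

Like the original proof, ours arrives at the list (\ref{eqn:list}) without
using $M_{23}$, so it does not explain why that group appears. Nor does it
bear on the conjecture of \cite[\S4]{CD2} that the groups and multipliers of
Mathieu moonshine are characterised by the shadows of their Rademacher sums.
That conjecture concerns one particular cusp form for each group and
multiplier, and a lower bound for the dimension does not locate it.

\appendix

\section{Special Functions}\label{sec:fun}

The Dedekind eta function $\eta(\tau)=q^{1/24}\prod_{r\geq1}(1-q^r)$ is
holomorphic and nowhere zero on $\HH$. In the convention of \cite{CD2}, its
multiplier $\epsilon$ is determined by
\begin{gather}\label{eqn:eps}
	\epsilon(\gamma)\jac(\gamma,\tau)^{1/2}
	=\frac{\eta(\tau)}{\eta(\gamma\tau)},\qquad
	\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\ZZ),
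\end{gather}
where $\jac(\gamma,\tau)=(c\tau+d)^{-1}$ and powers take their principal
values. The action of weight $3/2$ and multiplier $\epsilon^3$ sends $g$ to
$g(\gamma\tau)\epsilon(\gamma)^3\jac(\gamma,\tau)^{3/2}$, which is
(\ref{eqn:action}). In Lemma \ref{lem:23} we used the inversion formula
\begin{gather}\label{eqn:inv}
	\eta(-1/\tau)^2=-\ii\tau\,\eta(\tau)^2,
\end{gather}
and the fact that $\eta(\tau)^2\eta(23\tau)^2$ is a cusp form of weight $2$
and trivial character for $\G_0(23)$. The latter is an instance of the
standard criterion for eta products \cite[Thms.~1.64, 1.65]{Ono}, which
applies because $2+2\cdot23$ is divisible by $24$.

\end{document}
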